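\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\teich}{\mathcal T}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\wsum}{\mathbin{\widetilde{+}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\begin{document}

\title[Iterated grafting and holonomy lifts]{A short proof of Hensel's theorems on iterated grafting and holonomy lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:intro}

Fix a closed oriented surface $S$ of genus at least two, and give its \textit{Teichm\"uller space} $\teich(S)$ the metric $d_\teich=\frac12\inf\log K$, where $K$ runs over the dilatations of quasiconformal maps respecting the markings. Throughout, $\gamma_1,\ldots,\gamma_k$ are disjoint, essential, pairwise non-homotopic simple closed curves on $S$, and $l_X(\gamma_i)$ is the length of the geodesic representing $\gamma_i$ on $X\in\teich(S)$.

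For a weighted multicurve $\lambda=\sum t_i\gamma_i$, the \textit{grafted surface} $\gr_\lambda X$ is obtained by replacing each of these geodesics with a flat cylinder of height $t_i$. One calls $\lambda$ an \textit{integral lamination} if all $t_i$ are positive multiples of $2\pi$. By a theorem of Goldman \cite{Go}, the projective structures with Fuchsian holonomy are the hyperbolic structures and their integral graftings. For this reason the image of a path in $\teich(S)$ under $\gr_\lambda$, with $\lambda$ integral, is called a \textit{holonomy lift} of the path.

Let $\rho_{\lambda,X}(s)$ be the unit speed Teichm\"uller geodesic from $X$ in direction $\lambda$. As in the proof in \cite[section 5]{He}, it is followed forwards, so $s\ge0$. Hensel showed that if $\lambda$ is short on $X$, then its holonomy lifts along all multiples of $\lambda$ stay in a single tube around it. We give a short proof of this theorem, in the following stronger form.

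\begin{theorem}[Holonomy lifts of Teichm\"uller geodesics]
\label{thm:lifts}
Let $L>0$ and let $\lambda=\sum_{i=1}^k t_i\gamma_i$ be an integral lamination. Put $\tau=\min t_i$ and $Q=\max t_i/\tau$. There is a number $r=r(k,Q,L)$ such that
$$d_\teich\Big(\gr_{n\lambda}\big(\rho_{\lambda,X}(s)\big),\ \rho_{\lambda,X}\big(s+\tfrac12\log(1+n\tau/\pi)\big)\Big)\le r$$
for all $n\in\NN$, all $s\ge0$ and all $X$ with $\max l_X(\gamma_i)\le L$.
\end{theorem}

This contains \cite[theorem 1.1]{He}, where $L$ is a small constant and $r$ also depends on a lower bound for the lengths of the curves disjoint from $\lambda$.

Hensel derives his theorem from two estimates for repeated grafting, which occupy most of his paper. We prove both at once.

\begin{theorem}[Iterating and splitting]
\label{thm:iterate}
Let $\lambda=\sum t_i\gamma_i$ and $\eta=\sum s_i\gamma_i$ with real weights $t_i,s_i\ge0$, and put
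$$\eta\wsum\lambda=\sum\Big(\frac{\pi+t_i}{\pi}\,s_i+t_i\Big)\gamma_i.$$
If $l=\max l_X(\gamma_i)\le 1/4$, then
$$d_\teich\big(\gr_\eta(\gr_\lambda X),\ \gr_{\eta\wsum\lambda}X\big)\le l/2.$$
\end{theorem}

With all weights positive this gives the iteration theorem \cite[theorem 1.4]{He}. With $s_it_i=0$ for all $i$ it gives the splitting theorem \cite[theorem 1.5]{He}. The bound in those theorems is $C\cdot l^{1/8}$.

The proof in \cite{He} first shows, by induction on $k$, that the new geodesics on $\gr_\lambda X$ are close to the cores of the grafting cylinders. It then moves one family onto the other with scaling and shearing maps, and finally estimates and removes the resulting twist. The passage to Teichm\"uller geodesics uses Minsky's product region theorem and a theorem of D\'{\i}az and Kim \cite{DK}.

Our starting point is that the core need not be moved to the geodesic. Inserting a cylinder along \textit{any} round circle of a hyperbolic collar produces the same marked surface. The middle of any long cylinder is mapped into the collar almost by a translation $z\mapsto z+c$, and so it is enough to cut off the small remainder. The value of $c$ is irrelevant, and no twist arises. This gives one comparison statement, proposition \ref{prop:compare}. Applied to the grafted collars it yields theorem \ref{thm:iterate}, and applied to the cylinders of a quadratic differential it yields theorem \ref{thm:lifts}. Apart from basic facts on quasiconformal maps, we quote only the collar lemma, Bieberbach's inequality $|a_2|\le2$, and the standard flat description of $\rho_{\lambda,X}$.

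Several ingredients come from earlier work. Fortier Bourque \cite{FB} treats grafting rays and Teichm\"uller rays along multicurves as two cases of one surgery, which he studies in annular covers; we adopt this point of view. Interpolating between a univalent map and its linear part is a standard device, used by Gupta \cite{Gu} to show that such grafting rays are asymptotic to Teichm\"uller rays. Choi, Dumas and Rafi \cite{CDR} compare the two kinds of rays for all laminations, with a bound depending on the injectivity radius of $X$. These comparisons, like that of \cite{DK}, do not provide the uniformity in $X$ required above. Further credits are given where the ideas are used.

Section 2 collects the facts on cylinders that we need, and section 3 constructs the comparison map. Theorem \ref{thm:iterate} is proved in section 4. Section 5 contains the proof of theorem \ref{thm:lifts}, which is independent of section 4, and ends with the consequences for grafting rays.

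\section{Some geometry of cylinders}
\label{sec:cyl}

Write $z=x+iy$, and let $Z(h)=\{z\in\CC/\ZZ : |y|<h\}$ be the flat cylinder of modulus $2h$. Orient the curves $\gamma_i$. A \textit{cylinder system} on $X$ is a family $\phi$ of conformal embeddings $\phi_i:Z(h_i)\to X$ with disjoint images, such that the \textit{core} $\phi_i|_{\RR/\ZZ}$ is homotopic to $\gamma_i$.

The annular cover of $X$ belonging to $\gamma_i$ has the form
$$p_i:Z(H_i)\to X,\qquad 2H_i=\pi/l_i,\qquad l_i=l_X(\gamma_i).$$
Its hyperbolic metric is $l_i|dz|/\cos(l_iy)$, and $p_i|_{\RR/\ZZ}$ is the geodesic $\gamma_i$, parametrized with constant speed. Each $\phi_i$ lifts to a conformal embedding $Z(h_i)\to Z(H_i)$ which induces the identity on $\pi_1=\ZZ$.

The collar lemma \cite[theorem 4.1.1]{Bu} says that the neighbourhoods of radius $\operatorname{arcsinh}(1/\sinh(l_i/2))$ of the geodesics $\gamma_i$ are disjoint embedded annuli. In our coordinates these \textit{collars} are the restrictions of the $p_i$ to $Z(\mu(l_i)/2)$, where
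\begin{equation}
\label{eq:collar}
\mu(l)=\frac{\pi-2\arctan\sinh(l/2)}{l}\ \ge\ \frac{\pi}{l}-1 .
\end{equation}
The function $\mu$ is positive and decreasing. The collars form a cylinder system, which we denote by $p$. By \eqref{eq:collar}, the $p_i$ embed the cylinders $Z(H_i-\frac12)$ disjointly.

The following is a form of Koebe's distortion theorem.

\begin{lemma}[Embeddings are almost translations]
\label{lem:koebe}
Let $f:Z(h)\to Z(H)$ be a conformal embedding inducing the identity on $\pi_1$. Expand the periodic function $f(z)-z$ to write
$$f(z)=z+c+u(z),\qquad u(z)=\sum_{\nu\ne0}b_\nu e^{2\pi i\nu z}.$$
\begin{enumerate}[i)]
\item We have $h+|\im c|\le H$.
\item If $d\ge0$ and $|y|\le h-3-d$, then $|u(z)|,|u'(z)|\le e^{-2\pi d}/50$.
\end{enumerate}
\end{lemma}

\begin{proof}
The mean of $\im f$ over the circle at height $y$ is $y+\im c$. It lies in $(-H,H)$ whenever $|y|<h$, which gives \textit{i)}.

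For \textit{ii)}, lift $f$ to the strip $|y|<h$. The lift satisfies $f(z+1)=f(z)+1$ and is therefore injective. Let $|y|\le h-2$. Bieberbach's inequality states that $|a_2|\le2$ for every univalent map $\zeta+a_2\zeta^2+\ldots$ of the unit disk \cite[theorem 2.2]{Du}. Applied to the disk of radius $2$ about $z$, it gives $|f''(z)/f'(z)|\le2$. Hence
$$\left|\frac{f'(z+\xi)}{f'(z)}-1\right|\le e^{2|\xi|}-1\qquad\text{for }\xi\in\RR.$$
Integrating over $-\frac12\le\xi\le\frac12$ we get $|1/f'(z)-1|\le e-2<\frac34$, so $|f'(z)|\le4$. The Fourier coefficients of $f'$, computed at $y=\pm(h-2)$, therefore satisfy $2\pi|\nu b_\nu|\le4e^{-2\pi|\nu|(h-2)}$. For $|y|\le h-3-d$, both $|u|$ and $|u'|$ are thus at most
$$8\sum_{\nu\ge1}e^{-2\pi\nu(1+d)}\le\frac{8e^{-2\pi d}}{e^{2\pi}-1}\le\frac{e^{-2\pi d}}{50},$$
as claimed.
\end{proof}

\section{Lengthening and comparison maps}
\label{sec:compare}

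\subsection{Lengthening}
We use the following case of the conformal grafting of \cite{FB}.

\begin{defi}[Lengthening]
Let $\phi$ be a cylinder system on $X$ and let $m\in[0,\infty)^k$. Cut $X$ along the cores and insert the flat cylinders $\RR/\ZZ\times[0,m_i]$, attaching both ends by $x\mapsto\phi_i(x)$. The result, marked by the map to $X$ which collapses the inserted cylinders, is denoted by $X[\phi;m]\in\teich(S)$.
\end{defi}

In other words, each $Z(h_i)$ is replaced by $Z(h_i+m_i/2)$, without twisting. Four properties are immediate.
\begin{enumerate}[(a)]
\item Cutting and attaching along other horizontal circles $x\mapsto\phi_i(x+c_i)$, where $c_i\in Z(h_i)$, gives the same marked surface.
\item Lengthening by $m$, and then lengthening the resulting cylinders by $m'$, gives $X[\phi;m+m']$.
\item If $m_i/K\le m_i'\le Km_i$ for all $i$, then $X[\phi;m]$ and $X[\phi;m']$ are at distance at most $\frac12\log K$. Indeed, one can stretch the inserted cylinders affinely.
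\item Grafting is lengthening of the collars: $\gr_{\sum t_i\gamma_i}X=X[p;m]$ with $m_i=t_i/l_X(\gamma_i)$.
\end{enumerate}

\subsection{The comparison map}
For long cylinders, it hardly matters which system is lengthened.

\begin{prop}[Comparison with the collars]
\label{prop:compare}
Let $\phi$ be a cylinder system on $X$ all of whose moduli are at least $M\ge8$. Then for every $m\in[0,\infty)^k$,
$$d_\teich\big(X[\phi;m],\,X[p;m]\big)\le e^{-\pi(M-8)}.$$
\end{prop}

\begin{proof}
Consider one cylinder and drop the index. Write $\phi=p\circ f$, where $f:Z(h)\to Z(H)$ is the lift to the annular cover, and $f(z)=z+c+u(z)$ as in lemma \ref{lem:koebe}. On the band $B=\{|y|\le1\}$, that lemma gives $|u|,|u'|\le\kappa:=e^{-\pi(M-8)}/50$. Define
$$F(z)=z+c+|y|\,u(z),\qquad z\in B.$$
The last term is $2\kappa$-Lipschitz on the strip covering $B$. So $F$ is an orientation preserving bilipschitz embedding of $B$ into $\CC/\ZZ$, with dilatation at most $K=(1+2\kappa)/(1-2\kappa)$. It agrees with $f$ on $\partial B$, and hence $F(B)=f(B)$.

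Let $\Phi:X\to X$ be $p\circ F\circ\phi^{-1}$ on each of the $k$ disjoint bands $\phi(B)$, and the identity elsewhere. This is a $K$-quasiconformal homeomorphism. It is homotopic to the identity, since the straight line homotopy from $F$ to $f$ stays in $Z(H)$ and is constant on $\partial B$. On each core,
$$\Phi(\phi(x))=p(x+c),\qquad x\in\RR/\ZZ.$$
Extend $\Phi$ by the identity over the inserted cylinders. We obtain a $K$-quasiconformal map, respecting the markings, from $X[\phi;m]$ to the surface in which the same cylinders are inserted along the circles $x\mapsto p(x+c)$. These circles lie in the collars, because $|\im c|\le H-h\le H-4$. By (a), that surface is $X[p;m]$. Finally, $\frac12\log K\le3\kappa\le e^{-\pi(M-8)}$.
\end{proof}

\section{The iteration and splitting theorem}
\label{sec:iterate}

\subsection{Notation}
Let $X,\lambda,\eta$ be as in theorem \ref{thm:iterate}, and put
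$$Y=\gr_\lambda X,\qquad l_i=l_X(\gamma_i),\qquad h_i=\frac{\pi}{2l_i}>6,\qquad a_i=\frac{t_i}{2l_i}.$$
By \eqref{eq:collar} and (d), the lengthened collars of $X$ contain a cylinder system
$$\phi_i:Z(h_i+a_i-\tfrac12)\to Y.$$
The closed grafting cylinder is $G_i=\phi_i(\{|y|\le a_i\})$; it is a circle if $t_i=0$. The complement of the $G_i$ in $Y$ is conformally the complement of the geodesics $\gamma_i$ in $X$. In this section $p_i:Z(H_i)\to Y$ denotes the annular cover of $Y$.

\subsection{Length estimate}
We show that the grafting cylinders lie in the collars of $Y$, and then carry a part of each collar back to $X$. This idea is taken from \cite[lemma 4.1 iii)]{He}; see also \cite[lemma 5.3.3]{BLL}. With lemma \ref{lem:koebe} it applies to all curves at once.

\begin{lemma}[Lengths after grafting]
\label{lem:length}
For every $i$,
$$\left|\frac{\pi}{l_Y(\gamma_i)}-\frac{\pi+t_i}{l_i}\right|\le2.$$
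\end{lemma}

\begin{proof}
We have to show that $|H_i-h_i-a_i|\le1$. Apply lemma \ref{lem:koebe} to the lift $z+c_i+u_i(z)$ of $\phi_i$. Part \textit{i)} gives
\begin{equation}
\label{eq:lower}
H_i\ge h_i+a_i-\tfrac12+|\im c_i|,
\end{equation}
which contains the lower bound. By part \textit{ii)}, the lift of $G_i$ lies in the band $|y-\im c_i|<a_i+\frac12$. By \eqref{eq:lower}, this band lies in $Z(H_i-\frac12)$. Thus each $G_i$ is contained in the $i$-th collar of $Y$, and misses the other collars.

Suppose that $\im c_i\le0$; the other case is symmetric. Then $p_i$ embeds the cylinder $\{a_i+\frac12<y<H_i-\frac12\}$ into the complement of all the $G_j$. We may therefore regard it as a cylinder in $X$, homotopic to the geodesic $\gamma_i$ and disjoint from it. It lifts into one half of the annular cover $Z(h_i)$ of $X$. Comparing moduli, we get $H_i-a_i-1\le h_i$.
\end{proof}

\subsection{Completing the proof}

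\begin{proof}[Proof of theorem \ref{thm:iterate}]
Put
$$m_i=\frac{s_i}{l_Y(\gamma_i)},\qquad m_i'=\frac{\pi+t_i}{\pi}\cdot\frac{s_i}{l_i}.$$
By (b) and (d) we have $\gr_\eta Y=Y[p;m]$ and $\gr_{\eta\wsum\lambda}X=Y[\phi;m']$. The moduli of $\phi$ are at least $\pi/l-1>8$, so proposition \ref{prop:compare} and $l\le\frac14$ give
$$d_\teich\big(Y[p;m],Y[\phi;m]\big)\le e^{-\pi(\pi/l-9)}\le\frac{l}{10}.$$
By lemma \ref{lem:length}, $|m_i-m_i'|\le2s_i/\pi\le(2l/\pi)\,m_i'$. So (c) gives
$$d_\teich\big(Y[\phi;m],Y[\phi;m']\big)\le\frac12\log\frac{1}{1-2l/\pi}\le\frac{l}{\pi-2l}\le\frac{2l}{5}.$$
The sum of the two bounds is $l/2$.
\end{proof}

\section{Holonomy lifts of geodesics and grafting rays}
\label{sec:lifts}

\subsection{Flat cylinders}
Let $\lambda=\sum t_i\gamma_i$ with all $t_i>0$. We recall the description of $\rho_{\lambda,X}$; see \cite{HM} and \cite[\S\S17, 21]{St}. There is a unique holomorphic quadratic differential on $X$ whose flat metric decomposes $X$ into a finite graph and open horizontal cylinders $A_1,\ldots,A_k$, where $A_i$ is homotopic to $\gamma_i$ and has height $t_i$. Let $w_i=w_i(X)$ be the circumference of $A_i$. Every closed curve homotopic to $\gamma_i$ has flat length at least $w_i$.

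The surface $\rho_{\lambda,X}(s)$ is obtained by multiplying all horizontal lengths by $e^{-2s}$. Conformally, this lengthens each $A_i$ to $e^{2s}$ times its modulus $t_i/w_i$.

We need to compare these moduli with hyperbolic lengths. Much more general comparisons go back to Minsky \cite{Mi}. Here the length-area method is enough, with a cut-off metric like the one used in \cite[section 4]{FB} to find straight subcylinders.

\begin{lemma}[Flat and hyperbolic cylinders]
\label{lem:flat}
Let $W(X)=\sum_j w_j$.
\begin{enumerate}[i)]
\item If $\max l_X(\gamma_i)\le L$, then $W(X)\le k\max t_i/\mu(L)$.
\item For every $X$ and every $i$,
$$\frac{t_i}{w_i}\le\frac{\pi}{l_X(\gamma_i)}\le1+\frac{t_i+W(X)}{w_i}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Write $W=W(X)$. Suppose that a measurable conformal metric gives length at least $w$ to every horizontal circle of a cylinder of modulus $M$. By the Cauchy--Schwarz inequality, it then gives the cylinder area at least $Mw^2$. We apply this to the hyperbolic collars.

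For \textit{i)}, use the flat metric. Since the collars are disjoint,
$$\mu(L)\,W^2/k\le\mu(L)\sum w_i^2\le\sum t_iw_i\le W\max t_i.$$

The first inequality in \textit{ii)} holds because $A_i$ lifts to the annular cover. For the second, let $N$ be the closed flat $w_i/2$-neighbourhood of the graph. Use the flat metric on $A_i\cup N$, and zero elsewhere. Its area is at most $w_it_i+w_iW$.

Every closed curve homotopic to $\gamma_i$ still has length at least $w_i$. This is clear if the curve stays in $A_i\cup N$. Otherwise it meets $A_j\setminus N$ for some $j\ne i$. It cannot stay in $A_j$, so it runs from there to the graph and back, and each of these two passages has length at least $w_i/2$ in $N$. Hence $\mu(l_X(\gamma_i))\,w_i^2\le w_i(t_i+W)$, and \eqref{eq:collar} finishes the proof.
\end{proof}

\subsection{Moving the base point}
The $A_i$ may only become long after a bounded time. To skip this initial segment we use the next lemma. Choi, Dumas and Rafi \cite{CDR} prove a uniform Lipschitz bound for all laminations. For integral ones there is a direct argument, which combines Goldman's decomposition into half-planes \cite{Go} with the familiar quasiconformal deformation of projective structures (cf.\ \cite{ST}).

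\begin{lemma}[Integral grafting does not expand]
\label{lem:lip}
If $\lambda$ is integral, then $d_\teich(\gr_\lambda X,\gr_\lambda X')\le d_\teich(X,X')$ for all $X,X'\in\teich(S)$.
\end{lemma}

\begin{proof}
The universal cover of $\gr_\lambda X$ is obtained from the upper half-plane $\HH^2$ by inserting a sector along each lift $g$ of each geodesic $\gamma_i$. If $g$ is normalized to be the imaginary axis and $t_i=2\pi n_i$, this is the multi-sheeted sector $\pi/2\le\arg z\le\pi/2+2\pi n_i$. Cut all sectors along the rays $\arg z\in\pi\ZZ$. The resulting pieces are half-planes, of two kinds.
\begin{itemize}
\item Each component $P$ of $\HH^2$ minus the lifts is completed by the adjacent quarter-planes to a full copy $\HH_P$ of $\HH^2$.
\item If $P$ and $P'$ are adjacent along $g$, then $\HH_P$ is joined to $\HH_{P'}$ by a chain of $2n_i-1$ half-planes, alternately lower and upper.
\end{itemize}
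Along such a chain, consecutive pieces are glued by the identity on the two open arcs of $(\RR\cup\{\infty\})\setminus\partial g$ in turn, beginning at $\HH_P$ with the arc facing away from $P$. Deck transformations permute the pieces, acting by the M\"obius transformations of the Fuchsian group of $X$.

Now lift a $K$-quasiconformal map $X\to X'$ respecting the markings to $\HH^2$, and extend it by reflection to a $K$-quasiconformal map $\Psi$ of the sphere. It preserves both half-planes and conjugates the Fuchsian group of $X$ to that of $X'$. In particular, it sends the endpoints of each lift $g$, and hence each gluing arc, to the corresponding ones for $X'$. Applying $\Psi$ on every piece therefore defines a $\pi_1(S)$-equivariant homeomorphism between the universal covers of $\gr_\lambda X$ and $\gr_\lambda X'$. In local charts, also along the gluing arcs, this map is $\Psi$. So it descends to a $K$-quasiconformal map respecting the markings.
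\end{proof}

\subsection{Teichm\"uller geodesics}

\begin{proof}[Proof of theorem \ref{thm:lifts}]
Write $\rho=\rho_{\lambda,X}$, and put
$$\sigma=\frac12\log\Big(1+\frac{n\tau}{\pi}\Big),\qquad s_0=\max\Big(0,\ \frac12\log\frac{8kQ}{\mu(L)}\Big).$$
Assume first that $s\ge s_0$, and let $Y=\rho(s)$. Let $\phi$ be the system of the flat cylinders $A_i$ on $Y$, with moduli $M_i=t_i/w_i(Y)$. Lemma \ref{lem:flat} \textit{i)} gives $W(Y)=e^{-2s}W(X)\le\tau/8$. Hence $M_i\ge8$, and lemma \ref{lem:flat} \textit{ii)} gives
\begin{equation}
\label{eq:moduli}
M_i\le\frac{\pi}{l_Y(\gamma_i)}\le1+\frac98M_i\le\frac54M_i.
\end{equation}
The two surfaces to be compared are
\begin{align*}
\gr_{n\lambda}Y&=Y[p;m], & m_i&=nt_i/l_Y(\gamma_i),\\
\rho(s+\sigma)&=Y[\phi;m'], & m_i'&=n\tau M_i/\pi,
\end{align*}
where $p$ is the system of collars of $Y$. By \eqref{eq:moduli}, $m_i'\le m_i\le\frac54Qm_i'$. Passing through $Y[\phi;m]$, proposition \ref{prop:compare} and (c) show that their distance is at most $1+\frac12\log(5Q/4)$.

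For arbitrary $s\ge0$, replace $s$ by $s+s_0$. This moves $\rho(s+\sigma)$ by $s_0$, and by lemma \ref{lem:lip} it moves $\gr_{n\lambda}(\rho(s))$ by at most $s_0$. The theorem follows with $r=2s_0+1+\frac12\log(5Q/4)$.
\end{proof}

\subsection{Grafting rays}
For completeness we record the consequences for grafting rays, which are \cite[theorems 1.2 and 1.3]{He}. They are deduced from theorem \ref{thm:iterate} as in that paper.

\begin{cor}[Holonomy lifts and grafting rays]
Let $\lambda$ and $\eta$ be disjoint integral laminations, and let $\tau$ and $Q$ be as in theorem \ref{thm:lifts}.
\begin{enumerate}[i)]
\item If the curves of $\lambda$ have length at most $\frac14$ on $X$, then for all $n\in\NN$ and $s\ge0$,
$$d_\teich\big(\gr_{n\lambda}\gr_{s\lambda}X,\ \gr_{(n+s+ns\tau/\pi)\lambda}X\big)\le\tfrac18+\tfrac12\log Q.$$
\item If the same holds for the curves of $\eta$ as well, then for all $s\ge0$,
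$$d_\teich\big(\gr_\eta\gr_{s\lambda}X,\ \gr_{s\lambda}\gr_\eta X\big)\le\tfrac14.$$
\item Let $X$ be arbitrary, $\gamma$ a simple closed geodesic, $m\ge1$ an integer, and $X_n=\gr^n_{2\pi m\gamma}X$. Then for all large $n$ and all $t\ge0$,
$$d_\teich\big(\gr_{t\gamma}X_{n+1},\ \gr_{(2\pi m+(1+2m)t)\gamma}X_n\big)\le2^{-n-1}\,l_X(\gamma).$$
\end{enumerate}
\end{cor}

\begin{proof}
The weights of $n\lambda\wsum s\lambda$ are $(n+s+nst_i/\pi)t_i$, so \textit{i)} follows from theorem \ref{thm:iterate} and (c). In \textit{ii)}, both surfaces are within $\frac18$ of $\gr_{\eta+s\lambda}X$. In \textit{iii)}, the grafting cylinder of $X_{n+1}$ lifts to the annular cover, so $2\pi m/l_{X_n}(\gamma)\le\pi/l_{X_{n+1}}(\gamma)$. Hence $l_{X_n}(\gamma)\le2^{-n}l_X(\gamma)$, and theorem \ref{thm:iterate} applies to $X_n$ as soon as this is at most $\frac14$.
\end{proof}

\end{document}
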